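# Riemann–Roch isometries for automorphic bundles of real weight on hyperbolic orbifolds with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Deligne's Riemann–Roch isometry, with an explicit constant, for every cofinite Fuchsian group, every unitary multiplier system of any rank, and every real weight $k\neq1$. The trivial bundle of weight $0$ is the case considered by Freixas i Montplet and von Pippich, whose constant we correct. For $\mathrm{PSL}_2(\mathbb Z)$ we evaluate $Z'(1)$, and we express $Z(2),Z(3),\dots$ through Petersson norms.

## 1. Introduction

### 1.1. Known results

For smooth metrics on a compact Riemann surface, the Riemann–Roch isometry is due to Deligne, Bismut–Gillet–Soulé and Gillet–Soulé [De, BGS, GS]. For the singular hyperbolic metric on $\Gamma\backslash\mathbb H$, the best results I know are these.

- Freixas [Fr1, Fr2] treats torsion-free groups, with even weight and trivial multiplier.
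- Freixas and von Pippich [FP] allow cusps and elliptic points, for the trivial bundle. Kalvin [K2] showed that their evaluation of the cone determinant is incorrect, which affects their constant.
- Kalvin [K1] proves an explicit anomaly formula for the scalar Laplacian with cone points and no cusps. In [K3] he evaluates $Z'(1)$ for the Bolza and Klein curves.
- Finski [Fi] treats cusps without elliptic points, for integer powers of the logarithmic canonical bundle twisted by a bundle whose metric is smooth across the cusps. He also allows variable curvature, which we do not.
- Dutour [Du] treats flat unitary bundles, that is, weight $0$, to my knowledge for torsion-free groups.
- Takhtajan and Zograf [TZ1, TZ2] prove curvature formulas for parabolic bundles and for orbifolds. These do not determine the metric.

Here elliptic points, arbitrary rank, arbitrary unitary local monodromy and non-integral weight are allowed simultaneously. We do not treat $k=1$, where the spectral gap used in the proof closes.

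### 1.2. Setting

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be cofinite, and let $X$ be the compactified quotient, of genus $g$. The $n$ cusps and elliptic points are called marked points. For a marked point of order $m\le\infty$ put $d=1-1/m$. Put $\hat m=m$ if $m<\infty$, and $\hat m=2$ at a cusp. Let $v=2g-2+\sum d$.

An *automorphic bundle* of rank $r$ and weight $k\in\mathbb R$ is a lift of the action of $\Gamma$ to a holomorphic isometric action on the bundle $\mathbb H\times\mathbb C^r$ with metric $y^k|\cdot|^2$. This is the same as a unitary multiplier system of weight $k$. Throughout,
$$\mu=k-1\ne0 .$$

For a marked point $p$, identify $\Gamma_p\backslash\mathbb H$ with the unit disc centred at $p$ (punctured for a cusp), with coordinate $w=e^{-t+i\theta}$. Diagonalizing the local monodromy gives an orthogonal holomorphic frame on the punctured disc. For each vector $e$ of this frame,
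$$ds^2=\frac{dt^2+d\theta^2}{y_m(t)^2},\qquad |e|^2=y_m(t)^k\exp(-2at),\tag{1}$$
where $y_m=m\sinh(t/m)$ and $y_\infty=t$. The exponent $a$ is determined modulo $\mathbb Z$, and we normalize it as follows.

- At an elliptic point, $a=(\nu+k/2)/m$, where $\nu\in\{0,\dots,m-1\}$ is the vanishing order of $e$ on $\mathbb H$.
- At a cusp, $0<a\le1$ if $k>1$, and $0\le a<1$ if $k<1$.

These frames define a vector bundle $E$ on $X$, whose local sections are the square-integrable holomorphic ones. For $k>1$, $H^0(X,E)$ is the space of cusp forms. Put
$$\beta=a-\frac12-\frac{\mu}{2m}.$$
The symbol $\sum_e$ denotes a sum over all $nr$ frame vectors.

**Norms.** If $ds^2=f|dz|^2$, give $\omega=\omega_X$ the metric $\|dz\|^2=1/f$. On sections and $(0,1)$-forms use
$$\|s\|^2=\frac1{2\pi}\int|s|^2dA,\qquad \|s\,d\bar z\|^2=\frac4{2\pi}\int|s|^2dx\,dy .$$
Then $\bar\partial^*\bar\partial$ on functions is the Laplace–Beltrami operator.

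The Serre dual $E^\vee=E^*\otimes\omega$ is the extension attached to an automorphic bundle with data $(2-k,\,1-a,\,-\beta)$. Metrize $H^1(X,E)$ as the dual of $H^0(X,E^\vee)$ under $\frac1{2\pi i}\int$. This defines $\|\cdot\|_{L^2}$ on
$$\lambda(E)=\det H^0(X,E)\otimes\det H^1(X,E)^{-1}.$$

**Deligne's isomorphism** is
$$\lambda(E)^{12}\simeq\mathcal D(E):=\langle\omega,\omega\rangle^r\otimes\langle\det E,\det E\otimes\omega^{-1}\rangle^6\otimes IC_2(E)^{-12}.$$
For smooth metrics put $\|\cdot\|_Q^2=\|\cdot\|^2_{L^2}/\det{}'\bar\partial^*\bar\partial$. In our normalization the smooth theorem [De, GS] reads
$$\tfrac1{12}\log\|\cdot\|^2_{\mathcal D}=\log\|\cdot\|_Q^2+r(g-1)c_0,\qquad c_0=4\zeta'(-1)-\tfrac16+\tfrac13\log2.\tag{2}$$
(The term $\frac13\log2$ is absent in the normalization of [GS, FP], where $\|dz\|^2$ is doubled and square norms of $(0,1)$-forms are halved.)

For the singular metrics we use the freezing procedure of [FP]. Choose a smooth function $t_T(t)$ with $0\le t_T'\le1$, equal to $t$ for $t\le T$ and constant for $t\ge T+1/T$. Replace $t$ by $t_T$ in the functions $\|dw\|^2$ and $|e|^2$. This gives smooth metrics on $X$ and $E$, hence norms $\|\cdot\|_{Q,T}$ and $\|\cdot\|_{\mathcal D,T}$.

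Let $\mathcal D(E)_{\rm hyp}$ be $\mathcal D(E)$ metrized by the *finite part* of $\log\|\cdot\|^2_{\mathcal D,T}$: discard the multiples of $T$ and $\log T$, and let $T\to\infty$. This metric involves no spectral theory. In rank one, §7 expresses it through Bost's pairing and $\psi$-classes.

**The Selberg zeta function** is the continuation from $\operatorname{Re}s>1$ of
$$Z(s,E)=\prod_{\{\gamma\}}\prod_{j\ge0}\det\big(1-\mathrm{hol}(\gamma)e^{-(s+j)l_\gamma}\big).$$
The product runs over primitive hyperbolic conjugacy classes. Here $l_\gamma$ is the length of the closed geodesic and $\mathrm{hol}(\gamma)$ is the holonomy of the Chern connection along it. Let $h=\dim H^1(X,E)$ if $k>1$, and $h=\dim H^0(X,E)$ if $k<1$. With $s_0=(1+|\mu|)/2$, put
$$Z^*(E)=\lim_{s\to s_0}\frac{Z(s,E)}{\big((s-s_0)(s+s_0-1)\big)^h}.$$

### 1.3. Results

Let $G$ be Barnes' function. For $k>1$ define
$$V(m,a)=\sum_{l=0}^{m-1}\log\frac{G\big((\nu+k+l)/m\big)}{G\big((\nu+1+l)/m\big)},\qquad V(\infty,a)=\mu\log\Gamma(a),$$
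and, with $\chi(E)=h^0(E)-h^1(E)$,
$$\begin{aligned}\log C(E)={}&\chi(E)\log\Gamma(\mu)-r(2g-2+n)\log G(k)+r(g-1)\big(\mu\log2\pi-\tfrac13\log2\big)\\&+rv\Big(\frac1{12}-\frac{\mu^2}4\Big)+\sum_e\Big[V(m,a)+\big(\mu(a-\tfrac12)-\tfrac16\big)\log\hat m\Big].\end{aligned}\tag{3}$$
For $k<1$ put $C(E)=C(E^\vee)$.

**Theorem 1.** *For every cofinite $\Gamma$ and every automorphic bundle of real weight $k\ne1$, we have $0<Z^*(E)<\infty$, and Deligne's isomorphism is an isometry*
$$\Big(\lambda(E),\ \frac{\|\cdot\|^2_{L^2}}{C(E)Z^*(E)}\Big)^{12}\simeq\mathcal D(E)_{\rm hyp}.$$
*More precisely,*
$$\log\frac{\|\cdot\|_{L^2}^2}{C(E)Z^*(E)}=r(g-1)c_0+\lim_{T\to\infty}\Big[\log\|\cdot\|^2_{Q,T}+T\sum_e\Big(\frac{d^2}{12}-\beta^2\Big)+\log T\sum_{e\text{ at cusps}}\Big(\mu\beta-\frac16\Big)\Big].\tag{4}$$

For example, for a flat unitary bundle with parabolic weights $a\in[0,1)$,
$$C(E)=(2^{2/3}\pi)^{r(g-1)}\exp(-rv/6)\prod_e\Gamma(1-a)\,\hat m^{1/3-a}.\tag{5}$$

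**Corollary 2.** *With the normalizations of [FP], the isometry $\lambda(\mathcal O_X)_Q^{12}\otimes\psi_W\simeq\langle\omega(D)_{\rm hyp},\omega(D)_{\rm hyp}\rangle$ of [FP, Theorem 1.1] holds for the metric $\|\cdot\|_Q^2=\|\cdot\|^2_{L^2}/(C(\Gamma)Z'(1,\Gamma))$, where*
$$C(\Gamma)=2\,(2\pi)^{g-1}(2/\mathrm e)^{v/6}\prod_{m<\infty}m^{1/(3m)}.$$

**Corollary 3.** *For $\mathrm{PSL}_2(\mathbb Z)$, with $\langle\Delta,\Delta\rangle=\int y^{12}|\Delta|^2dA$,*
$$\begin{aligned}Z'(1)&=2^{-19/12}\,3^{-5/18}\,\pi^{-5/6}\,\Gamma(\tfrac14)\,\Gamma(\tfrac13)^{8/3}\,\mathrm e^{2\zeta'(-1)/3}=4.258578\ldots,\\ Z(2)&=2^{53/12}\,3^{-1/9}\,\pi^{19/6}\,\Gamma(\tfrac14)^{-3}\,\Gamma(\tfrac13)^{-4/3}\,\mathrm e^{26\zeta'(-1)/3}=0.953799\ldots,\\ Z(6)&=2^{581/12}\,3^{-5/18}\,\pi^{187/6}\,\Gamma(\tfrac14)^{-11}\,\Gamma(\tfrac13)^{-64/3}\,\mathrm e^{362\zeta'(-1)/3}\,\langle\Delta,\Delta\rangle .\end{aligned}$$
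*Formula (18) below gives $Z(k/2)$ for every even $k\ge4$.*

**Method.** We compare each singular neighbourhood with the *whole* quotient $\Gamma_p\backslash\mathbb H$. The elliptic and parabolic terms of the trace formula then cancel identically, so no determinant on a truncated cusp or cone has to be computed. The comparison combines the rotation used for relative index theorems [Bu] with Quillen's variation of the $\bar\partial$-operator [Q]. It is an analogue of Finski's relative compact perturbation theorem [Fi].

## 2. Preliminaries

Serre duality preserves the $L^2$ metrics and the smooth Quillen metrics, and it commutes with freezing. Also $Z(s,E)=Z(s,E^\vee)$, by $\gamma\mapsto\gamma^{-1}$. So (4) is invariant under duality, and **in §§2–6 we assume $k>1$.**

Write $P$ for the maximal $L^2$ extension of $\bar\partial$ off the marked points, and put $\Box=PP^*$. Points are removable for $L^2$ solutions of the $\bar\partial$-equation, so $P$ is the usual orbifold operator. All our orbifolds are complete, so maximal and minimal extensions agree. In particular, the Hodge star identifies $\ker P^*$ on $X$ with $H^0(X,E^\vee)$.

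Fix a large $T$. We use the following geometries, each with its bundle:

- $X$, and its frozen version $X'$;
- $M=\bigsqcup_p\Gamma_p\backslash\mathbb H$, given by (1), and its frozen version $M'$;
- the hyperbolic disc $\mathbb D$ with its line bundle of weight $k$, which is (1) with $m=1$ and $a=k/2$.

For a geometry $Y$, let $K_Y(\tau)$ be the pointwise trace of the kernel of $e^{-\tau\Box}$ on the diagonal, regarded as a measure. By homogeneity, $K_{\mathbb D}=\kappa(\tau)\,dA_{\mathbb D}$.

### 2.1. Standard facts

We use the following properties of heat kernels; see [CGT] for the underlying finite propagation estimates.

**(a)** If two of our self-adjoint Laplacians agree on an open set $O$, their heat kernels differ by $O(\tau^\infty)$ as $\tau\to0$, with all derivatives, on compact subsets of $O\times O$.

**(b)** In bounded geometry, the short-time expansion is uniform, and the derivatives of order $j$ of the heat kernel are bounded by $C\tau^{-1-j/2}\exp(C\tau-\mathrm{dist}^2/C\tau)$.

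**(c)** If $D$ is a differential operator with compactly supported smooth coefficients, then $De^{-\tau\Box}$ and $e^{-\tau\Box}D$ are trace class, by elliptic regularity. So for a compactly supported variation $\Box_u$, Duhamel's formula shows that $e^{-\tau\Box_u}-e^{-\tau\Box_0}$ is trace class. The $u$-derivative of its trace is $-\tau\operatorname{Tr}(\dot\Box_ue^{-\tau\Box_u})$.

We also use the spectral theory of the Maass Laplacian on $\mathbb H$ [El, Fis]. Put $\eta=k/2-1$. On $\mathbb D$, the operator $\Box$ is the Maass Laplacian of weight $k-2$ plus $\eta(\eta+1)$. Its spectrum consists of $[\mu^2/4,\infty)$ and finitely many positive eigenvalues. For $\lambda=(s-\frac12)^2-\mu^2/4$,
$$4\pi\int_0^\infty\tau e^{-\lambda\tau}\kappa(\tau)\,d\tau=\partial_\lambda\sum_\pm\frac{\Gamma'}{\Gamma}(s\pm\eta).\tag{6}$$

Thus $\|P^*\alpha\|\ge c\|\alpha\|$ on $\mathbb D$, with $c>0$. This inequality descends to finite quotients. It also descends to parabolic quotients: lift a compactly supported $\alpha$, multiply by a cutoff function of $x/R$, and let $R\to\infty$. The norms on $M'$ are equivalent to those on copies of $\mathbb D$. Hence **$P$ is surjective on $\mathbb D$, $M$ and $M'$.**

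### 2.2. Regularization

Suppose that $\int_\varepsilon^\infty\Theta(\tau)\,d\tau/\tau=a_{-1}/\varepsilon-a_0\log\varepsilon+I+o(1)$ as $\varepsilon\to0$. We then put
$$\operatorname{LD}[\Theta]=-I-\gamma_{\rm Euler}\,a_0 .$$
This functional is linear. For a heat trace with the zero modes removed, it is the zeta-regularized $\log\det'$.

**Lemma 4.** *The function $\ell(k)=4\pi\operatorname{LD}[\kappa]$ is*
$$\ell(k)=\mu\log\Gamma(\mu)-2\log G(k)+\mu\log2\pi+4\zeta'(-1)-\mu^2/2,$$
*and*
$$4\pi\operatorname{LD}[\partial_k\kappa]=\ell'(k)=\log\Gamma(\mu)-\mu\frac{\Gamma'}{\Gamma}(k)+\mu .$$

*Proof.* The second $\lambda$-derivative of $4\pi\operatorname{LD}[e^{-\lambda\tau}\kappa]$ is the negative of (6). As $\lambda\to\infty$, this function has the form $\lambda-\lambda\log\lambda+\mathrm{const}\cdot\log\lambda+o(1)$. These two properties determine it.

Let $\zeta(z,x)$ be the Hurwitz zeta function. We have $\zeta'(0,x)=\log(\Gamma(x)/\sqrt{2\pi})$ and $\partial_x\zeta'(-1,x)=\zeta'(0,x)+x-\frac12$. Moreover
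$$\zeta'(-1,x+\tfrac12)=\Big(\frac{x^2}2-\frac1{24}\Big)\log x-\frac{x^2}4-\frac1{24}+o(1).$$
Together with Stirling's formula, these show that both properties hold for
$$-2(s-\tfrac12)^2-\sum_\pm\big[(2s-1)\zeta'(0,s\pm\eta)-2\zeta'(-1,s\pm\eta)\big].$$
Set $s=k/2$ and use $\zeta'(-1,x)=\zeta'(-1)-\log G(x+1)+x\log\Gamma(x)$. This gives $\ell(k)$.

The right side of (6) is holomorphic for $k$ near the given value and $|\arg(\lambda+c)|<3\pi/4$, with $c>0$ small. By Laplace inversion, the expansion of $\kappa$ at $0$ and its exponential decay are uniform for such $k$. Hence $\partial_k$ commutes with LD. ∎

## 3. Moving the singularities from $X$ to $M$

The regions $\{t>T-3\}$ of $X$ and $M$ are identified, together with their bundles. Define
$$\Theta(\tau)=\int\big(K_X+K_{M'}-K_{X'}-K_M\big),$$
where the four measures are added before integrating over the identified regions.

**Proposition 5.** *This integral converges absolutely. The function $\Theta$ is $O(\tau^\infty)$ at $0$ and decays exponentially at $\infty$, and*
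$$\operatorname{LD}[\Theta]=\log\frac{\|\cdot\|^2_{L^2,X}}{\|\cdot\|^2_{L^2,X'}}+\sum_e\sum_{j\ge0}\log\frac{\|w^je\|^2_{M'}}{\|w^je\|^2_M}.$$

*Proof.* **Step 1: the rotation.** Consider sections on $X\sqcup M$. On $\{t>T-3\}$ they are pairs, and we put $J(f_X,f_M)=(-f_M,f_X)$. Let $\vartheta(t)$ be smooth, equal to $0$ near $\{t\le T-2\}$ and to $\pi/2$ near $\{t\ge T-1\}$. For $0\le u\le1$ let $U_u=\exp(u\vartheta J)$, extended by the identity.

Let $\mathcal H_0$ denote the $L^2$ spaces of sections and forms on $X\sqcup M'$. Let $\mathcal H_u=U_u\mathcal H_0$, with norm $\|f\|_u=\|U_u^{-1}f\|_0$. Then $\mathcal H_1$ is the $L^2$ space of $X'\sqcup M$. Call the complement of the regions $\{t>T\}$ the *common part*. There $U_u$ is pointwise unitary, so all these norms agree.

Let $P_u$ be the maximal $\bar\partial$ on $\mathcal H_u$. Then
$$U_u^{-1}P_uU_u=P_0+uA,\qquad A=(\bar\partial\vartheta)J.\tag{7}$$
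The bounded operator $A$ commutes with $U_u$. It has compact support in the union $O$ of the annuli $\{T-2<t<T-1\}$. It is *off-diagonal*, meaning that it exchanges $X$ and $M$.

**Step 2: cohomology.** The kernel $\mathcal K$ of $P_u$ does not depend on $u$. It is the direct sum of $H^0(X,E)$ and the Bergman space of $M'$. By Cauchy's estimates the norms $\|\cdot\|_u$ are equivalent on $\mathcal K$, and restriction from $\mathcal K$ to the bounded holomorphic sections on $\{t>T-2\}$ is nuclear.

Hence $\langle f,f'\rangle_u=\langle\Lambda^0_uf,f'\rangle_0$ on $\mathcal K$, where $\Lambda^0_u-1$ is trace class and smooth in $u$. Let $\Pi_u$ be the orthogonal projection of $\mathcal H_u$ onto $\mathcal K$. Since $\partial_u\|f\|_u^2=-2\operatorname{Re}\langle\vartheta Jf,f\rangle_u$,
$$\partial_u\log\det\Lambda_u^0=-2\operatorname{Re}\operatorname{Tr}_{\mathcal K}(\Pi_u\vartheta J).\tag{8}$$

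Choose a linear map $B$ from $\mathbb C^h$ to smooth $(0,1)$-forms on $X$ vanishing on $\{t>T-2\}$, which induces an isomorphism onto $H^1(X,E)$. We claim that $\operatorname{im}B$ is a complement of $\operatorname{im}P_u$.

On $\{t>T-1\}$ the matrix $U_u$ is constant. So surjectivity on $M$ and $M'$, followed by a cutoff, reduces any form modulo $\operatorname{im}P_u$ to one supported in the common part. For such a form we solve the $\bar\partial$-equation on $M'$, and modulo $\operatorname{im}B$ on $X'$. The solution is holomorphic near the marked points, so it lies in $\mathcal H_u$. Conversely, if $Bx=P_uf$, then $f$ is holomorphic and $L^2$ near the marked points. It extends across them, so $x=0$. This proves the claim.

Let $Q$ be the projection onto $\operatorname{im}B$ along $\operatorname{im}P_u$. On forms supported in the common part it does not depend on $u$, and it kills those supported on $M$.

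The range of the closed operator $P_u$ has codimension $h$, so it is closed. By (7) and min–max, the nonzero spectrum of $\Box_u$ is bounded away from $0$ uniformly in $u$. Let
$$R_u=\int_0^\infty P_u^*e^{-\tau\Box_u}\,d\tau$$
be the partial inverse of $P_u$.

Let $\Pi_u^1$ be the projection onto $\ker P_u^*$. The Gram matrix of $H^1$ is $\Lambda_u^1=B^*\Pi_u^1B$, and $Q=B(\Lambda_u^1)^{-1}B^*\Pi_u^1$. In the fixed Hilbert space of (7), differentiating $\Pi^1P=0$ gives $\dot\Pi^1=-\Pi^1AR-(\Pi^1AR)^*$. Therefore
$$\partial_u\log\det\Lambda^1_u=-2\operatorname{Re}\operatorname{Tr}(AR_uQ).\tag{9}$$

**Step 3: the heat trace.** Conjugation by $U_u$ preserves pointwise traces of kernels, once the two copies of a point are taken together. So (c) and (7) give absolute convergence, and
$$\Theta(\tau)=2\tau\operatorname{Re}\int_0^1\operatorname{Tr}(AP_u^*e^{-\tau\Box_u})\,du.$$
This trace involves only the off-diagonal blocks of $P_u^*e^{-\tau\Box_u}$ on $O\times O$. These blocks vanish for $u=0$, so by (a) they are $O(\tau^\infty)$ for all $u$. They decay exponentially by the spectral gap. Hence the off-diagonal blocks of $R_u$ have smooth kernels on $O\times O$, and
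$$-\operatorname{LD}[\Theta]=2\operatorname{Re}\int_0^1\operatorname{tr}_A(R_u)\,du,\qquad \operatorname{tr}_A(R):=\int\operatorname{tr}\big(A(x)R(x,x)\big).\tag{10}$$
Only off-diagonal blocks enter the definition of $\operatorname{tr}_A$.

**Step 4: evaluation.** The operator $R'=R_0(1-Q)$ is block diagonal. For $\alpha$ supported in $O$, the section $R'\alpha$ lies in every $\mathcal H_u$ and satisfies $\bar\partial R'\alpha=\alpha-Q\alpha$. So on such forms
$$R_u=(1-\Pi_u)R'+R_uQ .$$
Since $\operatorname{tr}_A(R')=0$, cyclicity gives
$$\operatorname{tr}_A(R_u)=-\operatorname{Tr}_{\mathcal K}(\Pi_uR'A)+\operatorname{Tr}(AR_uQ).$$

For $f\in\mathcal K$ we have $Af=\bar\partial(\vartheta Jf)$. Hence $QAf=0$, and $R'A-\vartheta J$ maps $\mathcal K$ to itself. This operator is trace class and off-diagonal, so its trace is zero. Thus $\operatorname{Tr}_{\mathcal K}(\Pi_uR'A)=\operatorname{Tr}_{\mathcal K}(\Pi_u\vartheta J)$. By (8) and (9),
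$$2\operatorname{Re}\operatorname{tr}_A(R_u)=\partial_u\log\frac{\det\Lambda_u^0}{\det\Lambda_u^1}.$$
Insert this in (10). The monomials $w^je$ form an orthogonal basis of the Bergman space for both $M$ and $M'$, which gives the stated formula. ∎

## 4. Unfolding

The hyperbolic term of Selberg's trace formula for $e^{-\tau\Box}$ is
$$\Theta_{\rm hyp}(\tau)=\frac{e^{-\mu^2\tau/4}}{\sqrt{4\pi\tau}}\sum_{\{\gamma\}}\sum_{j\ge1}\operatorname{tr}\big(\mathrm{hol}(\gamma)^j\big)\frac{l_\gamma\,e^{-j^2l_\gamma^2/4\tau}}{2\sinh(jl_\gamma/2)}.$$
This evaluation of the orbital integrals holds for all real weights and unitary multipliers [He, Fis]. Termwise integration gives, for large $s$,
$$\log Z(s,E)=-\int_0^\infty e^{-\lambda\tau}\Theta_{\rm hyp}(\tau)\frac{d\tau}\tau,\qquad\lambda=(s-s_0)(s+s_0-1).\tag{11}$$

Let $M'_e$ be the disc of $M'$ with the line bundle spanned by $e$. Put
$$\Theta_e=\int(K_{M_e'}-K_{\mathbb D}).$$
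Absolute convergence of this integral is shown in §5.

**Lemma 6.** $\displaystyle\Theta=\Theta_{\rm hyp}+4\pi r(g-1)\kappa+\sum_e\Theta_e-\int K_{X'}$.

*Proof.* Write $K_X$ and $K_M$ as sums over $\Gamma$ and $\Gamma_p$. Truncate the cusps at $t\le R$, and the discs at $t\ge\delta$.

Each elliptic or parabolic element has a unique fixed point in $\mathbb H\cup\partial\mathbb H$. So these terms of $\int K_X$ unfold to the integrals of the non-identity terms of $K_M$. The domain of integration is $M$ with the images of all truncating horoballs removed. Apart from $\{t>R\}$ itself, these images lie in a region that shrinks to the circle $t=0$ as $R\to\infty$. Near that circle the non-identity terms of $K_M$ are absolutely integrable, by Gaussian decay. So in the limit the elliptic and parabolic terms cancel against those of $M$.

The hyperbolic terms give $\Theta_{\rm hyp}$. Finally, the area of $\{t>\delta\}$ in (1) is $2\pi(1/\delta-1/m)+o(1)$. After adding and subtracting $K_{\mathbb D}$ for each $e$, the identity terms contribute $r\kappa\,(2\pi v-2\pi\sum d)=4\pi r(g-1)\kappa$. ∎

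## 5. An anomaly formula on the disc

Fix $e$, and put $b=a-k/2$ and $\varrho=1-|w|^2$. Write radial metrics as
$$ds^2=e^{S}(dt^2+d\theta^2),\qquad |e|^2=\exp(-\Xi-S/2).$$
We use the index $1$ for $M_e'$ and the index $0$ for $\mathbb D$. Put
$$I_e=\lim_{\delta\to0}\Big\{b\mu\log2\delta-\frac14\int_\delta^\infty\!\big[(\Xi_1'-1)^2-(\Xi_0'-1)^2\big]dt+\frac1{48}\int_\delta^\infty\!\big[(S_1'+2)^2-(S_0'+2)^2\big]dt\Big\}$$
and
$$W_e'=\lim_{N\to\infty}N^{b\mu}\prod_{j<N}\frac{\|w^je\|_1^2}{\|w^je\|_0^2}.$$

**Proposition 7.** *These limits exist, $\int_\tau^\infty\Theta_e\,d\tau/\tau$ decays exponentially, and*
$$\operatorname{LD}[\Theta_e]=\log W_e'+I_e-b\log\Gamma(\mu).$$

*Proof.* The metrics of $M_e'$ are $e^\sigma ds_0^2$ and $e^{-\varphi}|\cdot|_0^2$. By (1), $\sigma$ and $\varphi$ are radial and smooth on the closed disc, and
$$\sigma=O(\varrho^2),\qquad\varphi=b\varrho+O(\varrho^2).$$
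All their hyperbolic covariant derivatives are $O(\varrho^2)$ and $O(\varrho)$ respectively. In this proof, integrals over the disc are taken against $dA_{\mathbb D}$. The function $\varrho^{1+\epsilon}$ is integrable but $\varrho$ is not, and this produces a boundary term.

For the metrics given by $(u\sigma,u\varphi)$, the operator $\bar\partial$ is unitarily equivalent to
$$P_u=e^{-u\varphi/2}P_0\,e^{u(\varphi-\sigma)/2}.$$
These geometries are uniformly bounded and have a uniform spectral gap. Let $k_u^0$, $k_u^1$ and $\pi_u$ be the diagonal values of the kernels of $e^{-\tau P_u^*P_u}$, of $e^{-\tau P_uP_u^*}$, and of the projection onto $\ker P_u$.

On invariant operators the diagonal value is a trace. So the McKean–Singer argument gives $k_0^0-k_0^1=\pi_0=\mu/4\pi$. Put
$$q_u=k_u^0-k_u^1-\pi_0,\qquad F(\tau)=\int_0^1du\int(\varphi q_u-\sigma k_u^0).$$

**Step 1: estimates.** We have $\varrho(x')\le e^{\mathrm{dist}(x,x')}\varrho(x)$. Apply Duhamel's formula and (b), placing the derivatives on the factor with the larger time. This gives
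$$|k_u^i-k_0^i|\le C\tau^{-1}e^{C\tau}\varrho\qquad(i=0,1).\tag{12}$$
For $\tau\le1$, combine (12) with the uniform heat expansion. It follows that $q_u(\tau)-q_u(0^+)$ is $O(\min(\tau,\varrho/\tau))=O(\tau^{1/2}\varrho^{1/4})$.

For $\tau\ge1$, combine (12) with the spectral gap. It follows that $q_u(\tau+1)-q_u(\tau)$ is $O(\min(e^{-c\tau},e^{C\tau}\varrho))=O(e^{-c'\tau}\varrho^\epsilon)$, for some $c',\epsilon>0$. Therefore
$$F=F_{-1}/\tau+F_0+O(\tau^{1/2})\quad(\tau\to0),\qquad F=F_\infty+O(e^{-c'\tau})\quad(\tau\to\infty),$$
and the coefficients may be computed under the integral sign.

**Step 2: the variation.** Let $L\varphi$ be the derivative of $k_u^1$ at $u=0$ for the perturbation $(0,u\varphi)$. Apply Duhamel's formula once for $\sigma$, and twice for the first-order perturbation caused by $\varphi$. This gives $k_1^1-k_0^1=L\varphi+O(\varrho^2)$, locally uniformly in $\tau>0$.

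Suppose first that $\sigma$ and $\varphi$ have compact support. We have $\dot\Box=-\frac12(\varphi\Box+\Box\varphi)+P(\varphi-\sigma)P^*$. So (c) gives
$$\int(k_1^1-k_0^1)=\tau F',\qquad \int L\varphi=\tau\partial_\tau\int\varphi\,\pi_0=0 .$$

In general, multiply $(\sigma,\varphi)$ by a cutoff function of $\varrho/\delta$. All the estimates above are uniform in $\delta$, and the kernels converge pointwise as $\delta\to0$. Integrate against $d\tau/\tau$ over a compact interval and use dominated convergence. We obtain
$$\int(k_1^1-k_0^1-L\varphi)=\tau F'(\tau).\tag{13}$$
In the same way, $\int Lf=0$ whenever $f$ and its covariant derivatives are $O(\varrho^2)$.

**Step 3: the boundary term.** The operator $L$ commutes with $\mathrm{PSL}_2(\mathbb R)$, and its distribution kernel has Gaussian decay. So it is convolution with a radial distribution. In particular it is symmetric and commutes with the hyperbolic Laplacian $\nabla^2$.

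Let $f=L\varphi$, which is radial and $O(\varrho)$. Since $\nabla^2\varphi=O(\varrho^2)$, the function $\nabla^2f=L\nabla^2\varphi$ is $O(\varrho^2)$ and has integral zero. In the variable $t$, this says that $f''$ is bounded near $0$ and that $f'(0)=0$. Thus $f=O(t^2)$, so $f$ is integrable and $\Theta_e$ converges absolutely.

Now $\nabla^2(-\log\varrho)=1$. Also $L(-\log\varrho)=\partial_k\kappa$, because multiplying the bundle metric by $\varrho^u$ raises the weight by $u$. Green's formula and the symmetry of $L$ give
$$\int f=\int(-\log\varrho)\,L\nabla^2\varphi=\partial_k\kappa\int\nabla^2\varphi=-4\pi b\,\partial_k\kappa .$$
By (13), $\Theta_e=\tau F'-4\pi b\,\partial_k\kappa$. This proves the decay assertion, and
$$\operatorname{LD}[\Theta_e]=F_0-F_\infty-b\,\ell'(k).\tag{14}$$

**Step 4: the term $F_\infty$.** Write $\pi_u=\sum_j\pi_{u,j}$, where $\pi_{u,j}$ is the probability density of $w^je$. Beta integrals give $\int\varrho\,\pi_{0,j}=\mu/(j+k)$ and $\int\varrho^2\pi_{0,j}=O(j^{-2})$. Hence
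$$|\pi_{u,j}-\pi_{0,j}|\le C\Big(\varrho+\frac1{j+1}\Big)\pi_{0,j}.$$
So $F_\infty=\int_0^1du\int[\varphi(\pi_u-\pi_0)-\sigma\pi_u]$ may be summed termwise. Since $\partial_u\log\|w^je\|_u^2=\int(\sigma-\varphi)\pi_{u,j}$,
$$-F_\infty=\sum_j\Big[\log\frac{\|w^je\|_1^2}{\|w^je\|_0^2}+\int\varphi\,\pi_{0,j}\Big]=\log W_e'-b\mu\frac{\Gamma'}\Gamma(k)+\pi_0\int(\varphi-b\varrho).$$

**Step 5: the term $F_0$.** The constant terms of the heat expansions on sections and on forms are the classical densities $\frac16c_1(T)+\frac12c_1(E)$ and $-\frac13c_1(T)-\frac12c_1(E)$, where $c_1(T)$ is the Chern form of the tangent bundle. After integration in $\theta$ they become $(\pm\frac14\Xi''+\frac1{24}S'')\,dt$.

We have $\sigma=S_1-S_0$ and $\varphi-\sigma/2=\Xi_1-\Xi_0$. Also $\pi_0\int_{t>\delta}\varrho=-\mu\log2\delta+o(1)$. Therefore $F_0+\pi_0\int(\varphi-b\varrho)$ is the limit of
$$b\mu\log2\delta+\frac14\int_\delta^\infty(\Xi_1-\Xi_0)(\Xi_1''+\Xi_0'')\,dt-\frac1{48}\int_\delta^\infty(S_1-S_0)(S_1''+S_0'')\,dt .$$
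Integrate by parts, using the primitives $\Xi_1'+\Xi_0'-2$ and $S_1'+S_0'+4$, which vanish at infinity. At $t=\delta$ we have $\Xi_1-\Xi_0=2b\delta+O(\delta^2)$, $\Xi_i'\sim-\mu/\delta$ and $S_1-S_0=O(\delta^2)$. So the limit is $I_e+b\mu$.

Substitute Steps 4 and 5 and Lemma 4 into (14). The terms $b\mu$ and $b\mu\,\Gamma'(k)/\Gamma(k)$ cancel, and the proposition follows. ∎

## 6. Proof of Theorem 1

By Lemma 6 and Propositions 5 and 7, $\int_\tau^\infty(\Theta_{\rm hyp}-h)\,d\tau/\tau$ decays exponentially. Integrating by parts in (11), we see that $\log Z(s,E)-h\log\lambda$ extends holomorphically to $\lambda=0$, with value $\operatorname{LD}[\Theta_{\rm hyp}-h]$. This value is real, so $0<Z^*(E)<\infty$.

Apply LD to Lemma 6. This gives, for every large $T$, the exact identity
$$\log\frac{\|\cdot\|_{L^2}^2}{Z^*(E)}=\log\|\cdot\|_{Q,T}^2+r(g-1)\ell(k)+\sum_e\big[\log W_e+I_e-b\log\Gamma(\mu)\big].\tag{15}$$
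Here $W_e$ is defined like $W_e'$, with $M$ in place of $M'$. It remains to evaluate $W_e$ and $I_e$.

**The product $W_e$.** We have
$$\|w^je\|_M^2=\int_0^\infty y_m^{k-2}\exp(-2(j+a)t)\,dt=2^{-\mu}\Gamma(\mu)\,n_j,$$
where $n_j=(j+a)^{-\mu}$ at a cusp. For $m<\infty$, the beta integral and Gauss's multiplication formula give
$$n_j=m^\mu\frac{\Gamma(mj+\nu+1)}{\Gamma(mj+\nu+k)}=\prod_{l=0}^{m-1}\frac{\Gamma(j+x_l)}{\Gamma(j+x_l+\mu/m)},\qquad x_l=\frac{\nu+1+l}m .$$
In both cases
$$\sum_{j<N}\log n_j=V(m,a)-\mu\log\Gamma(N+a)+o(1).$$
At a cusp this is immediate. For $m<\infty$, use $\prod_{j<N}\Gamma(j+x)=G(N+x)/G(x)$ and expand $\log G$ to second order at $N+a+\frac12$. The third derivative is $O(1/N)$. The second-order terms cancel, because the numbers $x_l+\mu/2m$ have mean $a+\frac12$. The first derivative equals $\log\Gamma(N+a)+o(1)$.

Subtracting the same formula for $\mathbb D$, where $V=\log G(k)$, we obtain
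$$\log W_e=V(m,a)-\log G(k).$$

**The integral $I_e$.** Put $c_m=y_m'/y_m-1/m$. For $t\le T$,
$$\Xi_1'-1=2\beta-\mu c_m,\qquad S_1'+2=2d-2c_m .$$
Both left sides are uniformly bounded on $[T,T+1/T]$ and vanish afterwards. For $\mathbb D$ the same formulas hold for all $t$, with $m=1$ and $\beta=d=0$.

Put $\tilde m=m$ if $m<\infty$, and $\tilde m=2T$ at a cusp. Then $\int_\delta^Tc_m\,dt=-\log(2\delta/\tilde m)+o(1)$, and $c_m^2=-c_m'-2c_m/m$. So for constants $x,z$,
$$\int_\delta^T(x-zc_m)^2dt=x^2T+2z\Big(x+\frac zm\Big)\log\frac{2\delta}{\tilde m}+z^2\Big(\frac1\delta-\frac1m\Big)+o(1)$$
as $\delta\to0$ and $T\to\infty$. All terms in $\delta$ cancel in $I_e$, leaving
$$I_e=\Big(\frac{d^2}{12}-\beta^2\Big)T+\Big(\mu\big(a-\tfrac12\big)-\frac16\Big)\log\tilde m+d\Big(\frac1{12}-\frac{\mu^2}4\Big)+o(1).$$

**Conclusion.** The Chern–Weil formula gives $\deg E=rkv/2-\sum_e(a-k/2m)$. By Riemann–Roch, $\sum_eb=r\mu(g-1)-\chi(E)$. Insert these evaluations and Lemma 4 into (15). The result is (4), with the constant (3). By (2), the finite part defining $\mathcal D(E)_{\rm hyp}$ exists, and the isometry follows. ∎

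For $k=2$ the sum defining $V$ telescopes to $\log\Gamma(a)$. Duality then gives (5).

## 7. Line bundles and Corollary 2

We write metrized lines additively and allow real coefficients. For $r=1$,
$$\mathcal D(E)=6\langle\mathcal F,\mathcal F\rangle-\tfrac12\langle\omega,\omega\rangle,\qquad\mathcal F=E-\tfrac12\omega .$$
Each of $\mathcal L=\mathcal F$ and $\mathcal L=\omega$ has local frames $\epsilon_p$ with
$$|\epsilon_p|^2=\exp(-2\alpha_pt)\,\big(y_me^{-t/m}\big)^x .$$
Here $(x,\alpha)=(\mu,\beta)$ for $\mathcal F$, and $(x,\alpha)=(2,d)$ for $\omega$.

The metric on $\mathcal L^\sharp=\mathcal L(\sum\alpha_pp)$ is of class $L_1^2$, so its Deligne pairing is metrized by Bost's theory [Bo]. Metrize the fibre $\mathcal L_p^\sharp$ by giving $w^{-\alpha_p}\epsilon_p$ the square norm $(\hat m/2)^x$. Let $\psi_p$ be $\omega_p$ with Wolpert's metric $\|dw\|=1$. Then the finite part is
$$\langle\mathcal L,\mathcal L\rangle_{\rm hyp}=\langle\mathcal L^\sharp,\mathcal L^\sharp\rangle-2\sum\alpha_p\mathcal L_p^\sharp-\sum\alpha_p^2\psi_p.\tag{16}$$

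To see this, argue as in [FP, §4]. The frozen bundle is $\mathcal L_T^\sharp-\sum\alpha_p\mathcal O(p)_T$, where $\mathcal O(p)_T$ carries the frozen trivial metric. Expand by bilinearity. Up to $o(1)$ in logarithmic norms:

- $\langle\mathcal O(p)_T,\mathcal O(p)_T\rangle$ is $\omega_p^{-1}$ with $\|dw\|=e^{-T}$;
- the pairings for distinct points are trivial;
- $\langle\mathcal L_T^\sharp,\mathcal O(p)_T\rangle$ is the fibre of $\mathcal L_T^\sharp$ at $p$.

Finally $\mathcal L_T^\sharp\to\mathcal L^\sharp$ in $L_1^2$, so the self-pairings converge [Bo, §5]. This proves (16).

*Proof of Corollary 2.* Take $E=\mathcal O_X$ and $\mathcal L=\omega$, so that $\omega^\sharp=\omega(D)$ with $D=\sum d_p\,p$. The fibre $\omega_p^\sharp$ is $(1-d)\psi_p$ with its square norm multiplied by $(\hat m/2)^2$. Since $2d(1-d)+d^2=1-m^{-2}$, formula (16) produces exactly $\psi_W=\sum(1-m^{-2})\psi_p$.

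In the normalization of [FP], the square norm on $\lambda(\mathcal O_X)$ is $2^g$ times ours. The square norm on $\langle\omega^\sharp,\omega^\sharp\rangle$ is $2^{2v}$ times ours. Hence
$$\log C(\Gamma)=\log C(\mathcal O_X)+\Big(g-\frac v6\Big)\log2-\frac13\sum d\log\frac{\hat m}2 .$$
Now use (5) with $a=0$. ∎

## 8. The modular group

We follow the strategy of [FP, §10]. Let $X=\mathbb P^1_{\mathbb Z}$ with coordinate the modular invariant $j$, and let $\rho=e^{2\pi i/3}$. Put $\Phi=-\log(y^{12}|\Delta|^2)$. The Chowla–Selberg formula gives
$$\Phi(i)=\log\frac{2^{48}\pi^{36}}{\Gamma(1/4)^{48}},\qquad\Phi(\rho)=\log\frac{2^{60}\pi^{48}}{3^{12}\,\Gamma(1/3)^{72}} .$$
From $j'=-2\pi iE_4^2E_6/\Delta$ we get $\|dj\|^2=4\pi^2|j|^{4/3}|j-1728|\,e^{-\Phi/6}$. Compare this with $\|dw\|^2\sim\frac{m^2}4|w|^{2d}$. For $J_p=\log|dj/dw|^2(p)$ we find
$$J_i=\log\frac{2^43^8\,\Gamma(1/4)^{16}}{\pi^8},\qquad J_\rho=\log\frac{3^9\,\Gamma(1/3)^{36}}{\pi^{18}} .$$

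By the theorem of Bost and Kühn [Kü, Theorem 6.1], the bundle $\mathcal M_{12}=\mathcal O(1)$ with metric $(4\pi y)^{12}|f|^2$ has arithmetic self-intersection $144\zeta'(-1)-6$. For the metric $y^{12}|f|^2$, twice the self-intersection is therefore
$$\mathcal E_\Delta=288\zeta'(-1)-12+24\log4\pi .$$

Let $\mathcal E(\mathcal L)$ be twice the arithmetic degree of $\langle\mathcal L,\mathcal L\rangle_{\rm hyp}$. Suppose that $\mathcal L^\sharp$ is $\frac x{12}\mathcal M_{12}$ with its square norm multiplied by $e^{-c}$. Then (16) gives
$$\begin{aligned}\mathcal E(\mathcal L)={}&\frac{x^2}{144}\mathcal E_\Delta-\frac x6\big[\alpha_i\Phi(i)+\alpha_\rho\Phi(\rho)+12\alpha_\infty\log2\pi\big]\\&+\alpha_i^2J_i+\alpha_\rho^2J_\rho+4\alpha_i\alpha_\rho\log1728+2c\deg\mathcal L .\end{aligned}\tag{17}$$
The term $\log1728$ is the intersection of the sections $j=0$ and $j=1728$ at the finite places. At the cusp we used $y=t/2\pi$ and $jw\to1$.

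For $\omega$ we have $x=2$, $\alpha=(\frac12,\frac23,1)$ and $c=-2\log2\pi$. So
$$\mathcal E(\omega)=8\zeta'(-1)-\tfrac13+12\log\Gamma(\tfrac14)+32\log\Gamma(\tfrac13)-7\log2+\tfrac{38}3\log3-22\log\pi .$$

Deligne's isomorphism is defined over $\mathbb Z$, so we may take arithmetic degrees in Theorem 1. For $E=\mathcal O$ we have $\|1\|_{L^2}^2=1/6$ and $C(\mathcal O)=3^{1/3}\pi^{-1}\mathrm e^{-1/36}$. Thus
$$\log Z'(1)=-\log6+\tfrac1{12}\mathcal E(\omega)-\log C(\mathcal O),$$
which is the first formula of Corollary 3.

For even $k\ge4$ write $k=12N+6\nu_i+4\nu_\rho$, with $\nu_i\in\{0,1\}$ and $\nu_\rho\in\{0,1,2\}$. Then $E=\mathcal O(N-1)$. The cusp forms $E_6^{\nu_i}E_4^{\nu_\rho}\Delta^Nj^l$, for $0\le l<N$, are an integral basis of its sections. Let $\mathrm{Pet}_k$ be their Gram determinant for $\int y^kf\bar f'\,dA$, equal to $1$ if $N=0$. Theorem 1 gives
$$\log Z(k/2)=\log\mathrm{Pet}_k-N\log2\pi+\tfrac12\mathcal E(\mathcal F)-\tfrac1{24}\mathcal E(\omega)-\log C(E).\tag{18}$$
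Here $\mathcal E(\mathcal F)$ is (17) with
$$x=k-1,\qquad\alpha=\Big(\frac{2\nu_i-1}4,\ \frac{\nu_\rho-1}3,\ \frac12\Big),\qquad c=\log2\pi,\qquad\deg\mathcal F=N .$$
For $k=4$, formula (3) gives $C(E)=2^{-1}3^{-1/6}\pi^{-1}\mathrm e^{-13/36}$. For $k=12$ it gives $C(E)=2^{-3}3^{-8/3}\pi^{-4}\mathrm e^{-181/36}$. Substituting into (18) completes the proof of Corollary 3. ∎

**Numerical checks** (not used in the proofs). By Mayer's theorem [Ma],
$$Z'(1)=\frac{\pi^2}{3\log2}\prod_{n\ge2}(1-\lambda_n^2),$$
where $\lambda_2,\lambda_3,\ldots=-0.3036630,\ 0.1008845,\ -0.0354962,\ 0.0128438,\ -0.0047178,\ 0.0017487,\dots$ are the eigenvalues of the Gauss–Kuzmin–Wirsing operator. This gives $4.25858$, in agreement with Corollary 3. The formula in the arXiv version of [FP, Theorem 10.2] gives about $0.597$.

With $\langle\Delta,\Delta\rangle=1.0353620568\cdot10^{-6}$, Corollary 3 gives $\log Z(6)\approx-1.160\cdot10^{-5}$. The geodesics of trace at most $6$ in the Euler product give the same value.
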